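# Neutrino Decoherence and the Baryon Asymmetry of the Universe

Claude

*Autonomous unpublished manuscript*

**Abstract.** It has been proposed that CPT-violating decoherence of the active neutrinos, assisted only by sphalerons, produces the baryon asymmetry without sterile neutrinos. I replace the order-of-magnitude estimate behind this proposal by a kinetic calculation. Decoherence creates no lepton number, but it does create flavour asymmetries, through the thermal mass induced by the $\tau$ Yukawa coupling. For conserved $B-L$, I derive upper bounds on the resulting baryon number, and the proposed rates fall short by more than two orders of magnitude. If neutrinos are Majorana particles, their mass operator converts the flavour asymmetry into $B-L$. For flavour-blind decoherence I obtain the yield in closed form. It reproduces the observed asymmetry at reheating temperatures near $10^{12}$ GeV, needs no CP phase, and ties the sign of the asymmetry to the neutrino mass ordering.

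## 1. Introduction and Motivation

Neutrino masses and the excess of matter over antimatter both lie outside the Standard Model (SM), and it is natural to look for a common origin. The number to be explained is [1]

$$Y_B\equiv\frac{n_B-n_{\bar B}}{s}\simeq 8.7\times10^{-11},\tag{1}$$

where $s$ is the entropy density. Sphalerons provide the baryon number violation required by Sakharov [2,3], but the SM has neither enough CP violation nor a sufficient departure from equilibrium. The usual remedy is to add sterile neutrinos [4].

The review [5] surveys that remedy and then advocates an alternative, due to Barenboim and Mavromatos [6]. A quantum-gravitational environment decoheres neutrinos and antineutrinos at different rates. With a rate $\bar\gamma=TE/M_P$ for antineutrinos alone, the relative neutrino–antineutrino asymmetry is estimated as $\bar\gamma/\sqrt{\Delta m^2}$, and sphalerons are said to turn it into (1). The estimate rests on an analogy with neutral kaons. It has been quoted since [7], but I know of no kinetic calculation that tests it. The quantitative theories of CPT-violating baryogenesis [8,9] use a different effect, an energy shift between particles and antiparticles.

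Here I carry out that calculation, keeping the phenomenological Lindblad description of [6]. There are two results.

- With $B-L$ conserved, as in [5], the baryon asymmetry obeys the bounds (10) and (11). For the proposed rates it is below $10^{-12}$.
- With Majorana masses, decoherence does produce (1), with no sterile neutrinos and no particle–antiparticle energy shift. The yield is given by (19).

Several ingredients are known. Sphalerons convert lepton flavour into baryon number even at $B-L=0$ [10,11]. Lepton-number violating reactions can turn other charges into $B-L$ [12]. Yukawa-induced thermal masses and the Majorana mass operator are used together in [13], where the source is CP-violating oscillation of non-thermal leptons during reheating. What is new here is the decoherence source in a thermal plasma, and the bounds and the yield that follow from it.

Section 2 derives the source. Section 3 treats conserved $B-L$. Section 4 treats Majorana neutrinos and ends with the limitations of the analysis.

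## 2. Decoherence of Active Neutrinos in the Early Universe

Above the electroweak crossover, $T>160$ GeV, gauge invariance requires decoherence to act on whole lepton doublets, and forbids it to turn a doublet into an antidoublet. I describe doublets and antidoublets by $3\times3$ flavour matrices $f(p)$ and $\bar f(p)$, the second transposed so that both transform alike. To their kinetic equations I add

$$\partial_tf\big|_{\rm dec}=-Df,\qquad \partial_t\bar f\big|_{\rm dec}=-\bar D\bar f,\qquad DX=\tfrac12\sum_j[b_j,[b_j,X]],\tag{2}$$

and similarly for $\bar D$. The $b_j$ are Hermitian, as imposed in [6] to ensure entropy increase, and may depend on momentum and time. CPT is violated when $D\ne\bar D$.

I use only that $D$ and $\bar D$ are self-adjoint and non-negative for the product ${\rm tr}(XY)$, and that they annihilate the unit matrix. This covers the diagonal parametrisation of [6]. I write $\|X\|^2={\rm tr}\,X^\dagger X$, $\hat X$ for the traceless part of $X$, and $\|D\|$ for the largest eigenvalue of $D$.

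The remaining assumptions are as follows. The Universe is radiation dominated, with $H=17.15\,T^2/M_P$, $M_P=1.22\times10^{19}$ GeV and $T^3/s=0.02136$. All asymmetries vanish at the reheating temperature $T_R$. The SM anomaly equation holds. Decoherence is slower than gauge scattering and pair annihilation. I work to linear order in chemical potentials and to leading order in SM couplings.

Two consequences of (2) are immediate. Since ${\rm tr}\,DX=0$, decoherence conserves lepton number. Since $D\mathbb 1=0$, it does nothing to a plasma in which all flavours are equally populated.

*The source.* The flavours are, however, not equally populated. Hard doublets and antidoublets both have energy [14]

$$E=p+\frac{m_g^2+hT^2/8}{2p},\qquad h={\rm diag}(y_e^2,y_\mu^2,y_\tau^2),$$

where $m_g$ is the flavour-blind gauge contribution and $y_\tau\simeq0.01$. Gauge interactions maintain Fermi–Dirac distributions with opposite chemical potential matrices $\pm T\xi$ [15]. Put $x=p/T$ and $n=(e^x+1)^{-1}$. Up to flavour-blind corrections,

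$$f=n+n(1-n)\Big(\xi-\frac{h}{16x}\Big),\qquad \bar f=n+n(1-n)\Big(-\xi-\frac{h}{16x}\Big).\tag{3}$$

All densities below are in units of $T^3$. The doublet charge matrix is $q=\pi^{-2}\int dx\,x^2(f-\bar f)=\xi/3$. Inserting (3) into (2) gives

$$J\equiv\dot q\big|_{\rm dec}=-\frac16\Big\langle D\Big(\xi-\frac{\hat h}{16x}\Big)+\bar D\Big(\xi+\frac{\hat h}{16x}\Big)\Big\rangle,\qquad \langle\,\cdot\,\rangle=\frac6{\pi^2}\int_0^\infty\! dx\,x^2n(1-n)\,(\,\cdot\,).\tag{4}$$

Any infrared-sensitive average is cut off at the thermal mass. At $\xi=0$ the source is $\langle(D-\bar D)\hat h/x\rangle/96$, which involves neither $\Delta m^2$ nor a CP phase. The $\tau$ doublets are heavier and therefore scarcer, and decoherence fills this deficit at different speeds for particles and antiparticles.

I call the decoherence *proportional* if $D=u(x)\mathcal D(t)$ and $\bar D=\bar u(x)\mathcal D(t)$, with $u,\bar u\ge0$ and any $\mathcal D(t)$ of the above type. Then

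$$J=-\frac16\langle u+\bar u\rangle\,\mathcal D(\xi-\varepsilon\hat h),\qquad \varepsilon=\frac{\langle(u-\bar u)/x\rangle}{16\,\langle u+\bar u\rangle}.\tag{5}$$

The moments $\int x^jn(1-n)\,dx$ for $j=0,\dots,4$ are $\frac12,\ \ln2,\ \frac{\pi^2}6,\ \frac92\zeta(3),\ \frac{7\pi^4}{30}$. If only leptons decohere, at a rate proportional to $E^{-1},E^0,E^1$ or $E^2$, they give $\varepsilon=0.045,\ 0.026,\ 0.019$ or $0.015$. If only antileptons decohere, the sign is reversed.

*The other reactions.* Each SM species has charge $q_i=\chi_i\xi_i$, with $\chi_i$ equal to $1/6$ per Weyl component and $1/3$ per complex scalar component. Thus $\chi=\frac13$ for the doublets, $\frac16$ for the right-handed leptons (matrix $\xi_R$), and $\frac23$ for the Higgs field ($\xi_H$). The free energy stored in the asymmetries $\mu=(\xi_i)$ is

$$F(\mu)=\tfrac12\sum_i\chi_i\,{\rm tr}\,\xi_i^2.\tag{6}$$

For a reaction that changes particle numbers by $\nu_i$, detailed balance gives $\dot q_i=-\Gamma\nu_i\sum_j\nu_j\xi_j$ with $\Gamma\ge0$. It therefore contributes $-\Gamma(\sum_j\nu_j\xi_j)^2$ to $\dot F$. In matrix form, the lepton Yukawa reactions contribute a non-negative multiple of $-\|(\xi-\xi_H)y-y\xi_R\|^2$, where $y=h^{1/2}$. Oscillation terms are commutators and leave $F$ unchanged.

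Hence no SM reaction increases $F$, whatever its rate. This allows the whole thermal history to be treated at once.

## 3. CPT Violation, Sphalerons and the Baryon Asymmetry

Let $\Delta_\alpha=B/3-L_\alpha$. If all other reactions are in equilibrium when the sphalerons freeze out, the final baryon number is [11]

$$B=C\,(B-L)+\mathcal F K,\qquad K=\sum_\alpha y_\alpha^2\Delta_\alpha,\qquad C=0.3328(5),\quad\mathcal F=0.0279(19).\tag{7}$$

In this section $B-L=0$, so that $K=-{\rm tr}[\hat h(\xi/3+\xi_R/6)]$. The Cauchy–Schwarz inequality gives

$$|K|\le\|\hat h\|\sqrt F,\qquad \|\hat h\|^2\le\tfrac23y_\tau^4.\tag{8}$$

For numerical bounds I use $y_\tau\le0.0105$ and $\mathcal F\le0.03$. In the first two cases below, decoherence ends before the crossover, so that (7) applies.

*(I) Case of arbitrary Lindblad operators.* Completing the square gives

$${\rm tr}[X\,D(X-Z)]\ge-\tfrac14{\rm tr}[Z\,DZ]\ge-\tfrac14\|D\|\,\|Z\|^2.$$

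Apply this to $\dot F\le{\rm tr}(\xi J)$, with $Z=\pm\hat h/16x$, and integrate from $F=0$:

$$F\le\frac{\|\hat h\|^2\,G}{6144},\qquad G=\int dt\,\Big\langle\frac{\|D\|+\|\bar D\|}{x^2}\Big\rangle.\tag{9}$$

The quantity $G$ measures the number of elapsed decoherence times. Equations (7)–(9) give

$$|Y_B|\le\mathcal F\,\frac{T^3}{s}\,\frac{y_\tau^4\sqrt G}{117}<7\times10^{-14}\sqrt G.\tag{10}$$

This holds for any flavour structure and any dependence on energy and time. Reaching (1) would need $G>10^6$.

*(II) Case of proportional decoherence.* Here the bound is independent of the rate. I neglect the running of $y_\tau$.

Let $\mu_*$ be the state with $\xi=\xi_R=\varepsilon\hat h$ and all other chemical potentials zero. It is traceless, so it carries no hypercharge and is in sphaleron equilibrium. It is also in Yukawa equilibrium, and (5) vanishes on it. It is therefore a stationary solution.

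The difference $\mu-\mu_*$ obeys the equations without a source, so $F(\mu-\mu_*)$ cannot grow from its initial value $F(\mu_*)=\varepsilon^2\|\hat h\|^2/4$. Since $K(\mu_*)=-\varepsilon\|\hat h\|^2/2$, applying (8) to the difference gives $0\le-K/\varepsilon\le\|\hat h\|^2$. Hence

$$|Y_B|\le\frac23\,\mathcal F\,\frac{T^3}{s}\,|\varepsilon|\,y_\tau^4<5.2\times10^{-12}\,|\varepsilon|.\tag{11}$$

For all the power laws listed after (5), this is below $2.4\times10^{-13}$. Rapid decoherence of all flavours drives the system to $\mu_*$, so the bound is optimal to within a factor of two.

*(III) Case of decoherence lasting through freeze-out.* The rate of [5] is still active at the electroweak scale. It keeps the slowest reaction, the electron Yukawa interaction, slightly out of equilibrium, and this adds a term to (7).

Let $A=\xi_{ee}-\xi_H-\xi_{R,ee}$ and $c={\rm tr}\,\xi/3$. With every other reaction in equilibrium,

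$$B=-\frac{2c}3,\qquad L_\alpha=\frac{\xi_{\alpha\alpha}}2-\frac{\xi_H}6-\frac{\delta_{\alpha e}A}6,\qquad -\frac{4c}3+\frac{7\xi_H}3+\frac A6=0,$$

the last relation being hypercharge neutrality. Setting $B=L$ gives $c=11A/158$, $\xi_H=-5A/158$ and $B=-11A/237$. It also gives $A=-\frac{711}{481}(\xi_{R,ee}+2\Delta_e)$.

Decoherence changes $\Delta_e$ at the rate $-J_{ee}$, so $\dot A=-\Gamma_eA+\frac{1422}{481}J_{ee}$. The relaxation rate $\Gamma_e$ equals $H$ near $T=8.5\times10^4$ GeV [16], and exceeds $500H$ at the crossover. Thus $A$ follows its source, and the additional baryon number is

$$\delta B=-\frac{66}{481}\,\frac{J_{ee}}{\Gamma_e}.\tag{12}$$

Now take the rates of [5], $D=0$ and $\|\bar D\|=TE/M_P=xH/17.15$. The coefficients proportional to $1/E$ are negligible. With $\langle1/x\rangle=0.421$, we find $G=0.0246\ln(T_R/133\,{\rm GeV})<1$ for $T_R\le10^{15}$ GeV.

Equation (9) then gives $\|\xi\|\le\sqrt{6F}\le\|\hat h\|/32$. Since $J$ is traceless, $|J_{ee}|\le\sqrt{2/3}\,\|J\|$. With $\langle x\rangle=3.29$, equation (4) yields

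$$|J_{ee}|\le\frac{y_\tau^2}{9}\Big(\frac{\langle x\rangle}{32}+\frac1{16}\Big)\frac{H}{17.15}<1.2\times10^{-7}H.$$

Adding (10) and (12),

$$|Y_B|<8\times10^{-13}.\tag{13}$$

The scenario of [5,6] therefore misses (1) by more than two orders of magnitude.

In this last case I have used symmetric-phase masses and susceptibilities down to freeze-out at 133 GeV, and have not computed the corrections from the Higgs condensate. The tree-level $\tau$ mass raises the splitting of the charged component by a factor of about seven there, well short of the missing factor. Decoherence much faster than the expansion during the crossover itself is not excluded by this argument.

## 4. Majorana Masses and Leptogenesis without Sterile Neutrinos

The bounds (10) and (11) are small because $y_\tau^2$ enters twice, once in the source and once in the conversion (7). Majorana masses remove the second factor.

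Let the mass matrix $m$ arise from the Weinberg operator [17], with $v=174$ GeV. Define $M=m^\dagger m$, $\bar m^2={\rm tr}\,M$ and $\zeta=\xi+\xi_H\mathbb 1$. For diagonal $\zeta$, the $\Delta L=2$ scatterings remove flavour $\alpha$ at the rate $\frac{3T^6}{2\pi^5v^4}\sum_\beta|m_{\alpha\beta}|^2(\zeta_\alpha+\zeta_\beta)$ per unit volume, with Boltzmann statistics [9].

Let a prime denote $d/dN$, with $N=\ln(T_R/T)$. The flavour-covariant form of this rate is

$$q'\big|_W=-w\,\mathcal W(\zeta),\qquad q_H'\big|_W=-w\,{\rm tr}(M\zeta),\qquad \mathcal W(\zeta)=\tfrac14\{M,\zeta\}+\tfrac12m^\dagger\zeta^Tm,\tag{14}$$

where

$$w=\frac{3T^3}{\pi^5v^4H}=w_Re^{-N},\qquad w_R=7.6\ {\rm eV}^{-2}\,\frac{T_R}{10^{12}\,{\rm GeV}}.$$

These terms contribute $-\frac w4\|m\zeta+\zeta^Tm\|^2\le0$ to $F'$, so (9) remains valid. Taking the trace, and using Cauchy–Schwarz again,

$$(B-L)'=w\,{\rm tr}(M\zeta),\qquad |{\rm tr}(M\zeta)|\le\bar m^2\big(\|\xi\|+|\xi_H|\big)\le3\bar m^2\sqrt F.\tag{15}$$

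*Flavour-blind decoherence.* The simplest environment has no flavour structure at all: $DX=\gamma\hat X$ and $\bar DX=\bar\gamma\hat X$. This is (2) with $b_j=\sqrt{\gamma/6}\,\lambda_j$, where the $\lambda_j$ are the Gell-Mann matrices.

I take the scaling of [5], for which $\varepsilon$ and

$$g=\frac{\langle\gamma+\bar\gamma\rangle}{2H}$$

are constant. A rate $TE/M_*$ in one sector has $|\varepsilon|=0.019$ and $g=0.096\,M_P/M_*$. I assume that decoherence stops somewhere between $10^{10}$ GeV and the crossover. The precise time is unimportant, because of the weight $e^{-N}$ in (15).

To first order in $w$, we need $\zeta$ only at $w=0$. The difficulty is that near $10^{12}$ GeV the weak sphalerons and the $\tau$ and $b$ Yukawa reactions are neither fast nor slow. I therefore leave these three rates arbitrary. The top Yukawa reaction and the strong sphalerons are in equilibrium, and the lighter Yukawa couplings are neglected.

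At $w=0$ everything stays diagonal, $\xi={\rm diag}(c-z/2,\ c-z/2,\ c+z)$. Let $r$ be the right-handed $\tau$ charge, so that $B=L=c+r$. Let $\xi_u$ be the common chemical potential of the four light right-handed quarks, and put $d=\xi_u-\xi_b$.

Each generation carries baryon number $B/3$. Together with the two fast reactions, this fixes

$$\xi_u=\frac B2-\frac{\xi_H-d}7,\qquad \xi_{Q_{1,2}}=\frac B2+\frac{\xi_H-d}7,\qquad \xi_{Q_3}=\xi_t-\xi_H=\frac B2-\frac{2(\xi_H-d)}7.$$

Hypercharge neutrality reads $\frac B2+\frac{23}{42}\xi_H+\frac27d-\frac c2-r=0$, that is,

$$\xi_H=\frac{21r-12d}{23}.\tag{16}$$

Put $a=\frac23\varepsilon y_\tau^2$. The departures from equilibrium of the decoherence, $\tau$ Yukawa, sphaleron and $b$ Yukawa processes are proportional, respectively, to

$$A_0=a-z,\qquad A_1=z+B-7r-\xi_H,\qquad A_2=r-\tfrac52B,\qquad A_3=\xi_H-d.$$

With arbitrary rates $k_i(N)\ge0$, the equations are

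$$z'=gA_0-2k_1A_1,\qquad r'=k_1A_1,\qquad B'=k_2A_2,\qquad d'=k_3A_3.\tag{17}$$

They imply

$$\begin{aligned}
A_0'&=-gA_0+2k_1A_1,\\
A_1'&=gA_0-\tfrac{228}{23}k_1A_1+k_2A_2+\tfrac{12}{23}k_3A_3,\\
A_2'&=k_1A_1-\tfrac52k_2A_2,\\
A_3'&=\tfrac{21}{23}k_1A_1-\tfrac{35}{23}k_3A_3.
\end{aligned}$$

By linearity it suffices to take $a>0$. All off-diagonal coefficients of this system are non-negative, and its initial value is $(a,0,0,0)$. Hence every $A_i$ stays non-negative, and by (17) so do $r$, $B$ and $d$.

Now $A_2\ge0$ gives $B\le2r/5$. The inequalities $0\le d\le\xi_H$ and (16) give $3r/5\le\xi_H\le21r/23$. Then $A_1\ge0$ gives $z\ge36r/5$. For $S\equiv c+\xi_H=B-r+\xi_H$ it follows that $|S|\le2r/5$. Altogether,

$$0\le z\le a,\qquad 0\le r\le\frac{5z}{36},\qquad |S|\le\frac z{18}.\tag{18}$$

*The yield.* The quantity that enters (15) is

$${\rm tr}(M\zeta)=\tfrac32\Delta m_\tau^2\,z+\bar m^2S,\qquad \Delta m_\tau^2\equiv\sum_im_i^2\Big(|U_{\tau i}|^2-\frac13\Big),$$

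where $U$ is the lepton mixing matrix. Write $\tilde z=\int_0^\infty e^{-N}z\,dN$, and likewise for $r$. Equation (17) gives $(z+2r)'=g(a-z)$, and integration by parts gives $\tilde z+2\tilde r=g(a-\tilde z)$. Thus $\tilde z=ga/(g+\theta)$, with $\theta=1+2\tilde r/\tilde z$.

Integrating (15), and using (7) and (18), we obtain at first order in $w$

$$\boxed{\;Y_B=C\,\frac{T^3}{s}\,w_R\,\varepsilon\,y_\tau^2\,\frac{g}{g+\theta}\,\big(\Delta m_\tau^2+\sigma\bar m^2\big),\qquad 1\le\theta\le\frac{23}{18},\quad|\sigma|\le\frac1{27}.\;}\tag{19}$$

The three unspecified SM rates enter only through $\theta$ and $\sigma$. Numerically,

$$Y_B=1.03\times10^{-10}\;\frac{\varepsilon}{0.019}\Big(\frac{y_\tau}{0.01}\Big)^2\frac{T_R}{10^{12}\,{\rm GeV}}\;\frac g{g+\theta}\;\frac{\Delta m_\tau^2+\sigma\bar m^2}{10^{-3}\,{\rm eV}^2}.\tag{20}$$

For normal ordering with $m_1=0$, the best fit of [18] has $|U_{\tau3}|^2=0.518$. It gives $\Delta m_\tau^2=4.6\times10^{-4}\,{\rm eV}^2$ and $\bar m^2=2.6\times10^{-3}\,{\rm eV}^2$. Running to $10^{12}$ GeV increases the squared masses by a factor of about $1.6$ [19]. With $\varepsilon=0.019$ and any $g\ge3$, which means $M_*\lesssim4\times10^{17}$ GeV, equation (20) reproduces (1) for

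$$T_R\simeq(1\text{–}2)\times10^{12}\ {\rm GeV}.$$

*The sign.* Whenever $|\Delta m_\tau^2|>\bar m^2/27$, the sign of (19) is that of $\varepsilon\,\Delta m_\tau^2$. For a massless lightest neutrino this condition is roughly $|U_{\tau3}|^2>0.38$ for normal ordering and $|U_{\tau3}|^2>0.42$ for inverted ordering. The best fits of [18] satisfy both.

The quantity $\Delta m_\tau^2$ is positive for normal ordering and negative for inverted ordering. With flavour-blind decoherence, a Universe of matter therefore requires leptons to decohere faster if the ordering is normal, and antileptons if it is inverted. Decoherence of antileptons alone, the choice made in [5,6], would produce antimatter for the normal ordering that present data prefer [20].

*Beyond first order.* The success of the mechanism does not depend on the expansion in $w$. Consider the hierarchical limit $m_1=m_2=0$, with $a>0$, $P=|U_{\tau3}|^2=0.518$ and $X=w_Rm_3^2$. In the mass basis, the $w=0$ solution satisfies, by (18),

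$$|\zeta_{33}|=\big|\tfrac32(P-\tfrac13)z+S\big|\le\frac a3,\qquad |\zeta_{13}|^2+|\zeta_{23}|^2=\tfrac94P(1-P)z^2\le\frac{9a^2}{16}.$$

Let $e$ be the difference between the exact solution and the $w=0$ solution. It obeys the source-free equations, which cannot increase $F$, driven by (14) evaluated on the $w=0$ solution. Therefore

$$\big(\sqrt{2F(e)}\,\big)'\le w\Big[3\|\mathcal W(\zeta)\|^2+\tfrac32({\rm tr}\,M\zeta)^2\Big]^{1/2}=wm_3^2\Big[\tfrac92\zeta_{33}^2+\tfrac38\big(|\zeta_{13}|^2+|\zeta_{23}|^2\big)\Big]^{1/2}\le0.844\,a\,wm_3^2.$$

By (15), the resulting error in $B-L$ is at most $(3/\sqrt2)(0.844)\,aX^2/2<0.9\,aX^2$. Combining this with (19) gives, to all orders in $w$,

$$B-L\ge a\Big[0.221\,\frac{g}{g+23/18}\,X-0.9\,X^2\Big].\tag{21}$$

Take $\varepsilon=0.019$, $y_\tau=0.01$, $g\ge10$ and $X=0.08$, which corresponds to $T_R=2.6\times10^{12}$ GeV. Then (21) gives $Y_B>8.9\times10^{-11}$. Since $Y_B$ tends continuously to zero as $T_R$ is lowered, the observed value is attained for every such $g$.

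*Other Lindblad operators.* A high reheating temperature is not peculiar to the flavour-blind choice. For arbitrary operators, (9) and (15) give $|B-L|\le w_R\bar m^2y_\tau^2\sqrt G/32$. For the normal spectrum used above, (1) then requires $T_R\gtrsim10^{11}\,{\rm GeV}/\sqrt G$.

For proportional decoherence, case (II) gives $\sqrt F\le|\varepsilon|\|\hat h\|$ at $w=0$. At first order, therefore, $|B-L|\le\sqrt6\,|\varepsilon|\,y_\tau^2w_R\bar m^2$. For $|\varepsilon|\le0.045$ this requires $T_R\gtrsim3\times10^{10}$ GeV, independently of the rate.

*Limitations.* As in [5,6], the Lindblad term (2) is assumed and is not derived from quantum gravity. The inequalities above are statements about the kinetic equations specified. Boltzmann statistics in (14), higher orders in SM couplings and the details of reheating will shift the quoted values of $T_R$.

I have also neglected the thermal mass induced by the Weinberg operator itself. An estimate from the Higgs fluctuations alone gives $\delta m^2\sim MT^4/(48v^4)$. This is about a ten per cent correction to the source at $T=2\times10^{12}$ GeV, and it falls as $T^2$, but it would dominate near $10^{13}$ GeV. The exact choice $M_*=M_P$ of [5], supplemented by Majorana masses, would need $T_R$ of that order, and it is not decided by the present calculation.
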